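\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\msn}{\mathfrak{S}_n}
\newcommand{\mq}{\mathcal{Q}}
\newcommand{\st}[1]{\operatorname{#1}}

\title[Short proofs of expansion formulas]{Short proofs of expansion formulas for signed permutations and Stirling permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ma, Qi, Yeh and Yeh used context-free grammars and Stirling permutation codes to expand two families of polynomials. One records the descents of types $A$ and $B$ of signed permutations, and the other records seventeen statistics of Stirling permutations. We give short, self-contained proofs of both expansions. The first follows from the fact that the flag descent number is an affine function of the signs. The second follows by cutting a Stirling permutation at its two smallest entries, and needs no trees, codes or grammars. We also give a direct proof of their equidistribution theorem for signed permutations and restricted Stirling permutations.
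\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $\msn$ for the set of permutations of $[n]=\{1,\ldots,n\}$. A {\it signed permutation} is a word $\pi(1)\cdots\pi(n)$ obtained from an element of $\msn$ by attaching a sign to each letter. Let $\msn^B$ be the set of these words, and let $\st{neg}(\pi)$ count the minus signs. With $\pi(0)=0$, put
$$\st{des}_A(\pi)=\#\{1\leqslant i<n\mid \pi(i)>\pi(i+1)\},\qquad
\st{des}_B(\pi)=\#\{0\leqslant i<n\mid \pi(i)>\pi(i+1)\}.$$
The sum $\st{fdes}=\st{des}_A+\st{des}_B$ is the {\it flag descent number} of Adin-Brenti-Roichman~\cite{ABR}.

The Eulerian polynomials of types $A$ and $B$ have $\gamma$-expansions governed by peaks and left peaks, see Br\"and\'en~\cite{Branden} and Petersen~\cite{Petersen}. Ma-Qi-Yeh-Yeh~\cite{MQYY2} combined the two expansions by means of
$$b_n(x,y)=\sum_{\pi\in\msn^B}x^{\st{des}_A(\pi)}y^{\st{des}_B(\pi)}.$$
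A word with distinct letters has $m$ {\it runs} if it changes direction, from increasing to decreasing or conversely, exactly $m-1$ times. Let $T(n,m)$ count the $u\in\msn$ with $m$ {\it up-down runs}, that is, those for which $0\,u(1)\cdots u(n)$ has $m$ runs.

\begin{theorem}[{\cite[Theorem~1]{MQYY2}}]\label{thmA}
For $n\geqslant 2$,
\begin{align*}
b_n(x,y)={}&(1+y)\sum_{k\geqslant0}4^k\,T(n,2k+1)(xy)^k(1+xy)^{n-1-2k}\\
&+2y(1+x)\sum_{k\geqslant0}4^k\,T(n,2k+2)(xy)^k(1+xy)^{n-2-2k}.
\end{align*}
\end{theorem}

The proof in~\cite{MQYY2} introduces a grammar, changes its variables, derives a system of recurrences and compares it with a known recurrence for $T(n,m)$. The closest earlier work is by Zhuang~\cite{Zhuang}, who related flag descents to up-down runs. One of his methods is Petersen's action by sign changes, which he analyses through peaks, valleys, double ascents and double descents. We too sum over the signs, but a single formula, \eqref{affine} below, replaces the analysis of cases.

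Following Gessel-Stanley~\cite{GS}, a {\it Stirling permutation} is a word in which every letter lying between two equal letters is larger than they are. Let $\mq_n$ consist of the Stirling permutations $\sigma_1\cdots\sigma_{2n}$ of $\{1,1,\ldots,n,n\}$, and set $\sigma_0=\sigma_{2n+1}=0$. Each of the $2n+1$ pairs $(\sigma_i,\sigma_{i+1})$ is an {\it ascent}, a {\it plateau} or a {\it descent}, according as $\sigma_i$ is less than, equal to or greater than $\sigma_{i+1}$. Dumont~\cite{Dumont} showed that
$$C_n(x,y,z)=\sum_{\sigma\in\mq_n}x^{\st{asc}(\sigma)}y^{\st{plat}(\sigma)}z^{\st{des}(\sigma)}$$
is symmetric. Chen-Fu~\cite{CF} proved by a change of grammar that the numbers $\gamma_{n,i,j,k}$ defined by
\begin{equation}\label{gamma}
C_n(x,y,z)=\sum_{i+2j+3k=2n+1}\gamma_{n,i,j,k}(x+y+z)^i(xy+yz+zx)^j(xyz)^k
\end{equation}
count increasing plane trees with at most three children per vertex. The definition is unambiguous because the elementary symmetric polynomials are algebraically independent.

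The most general result of~\cite{MQYY2}, Theorem~\ref{thmC} below, extends~\eqref{gamma} to seventeen variables with the same coefficients. Its proof there passes from words to ternary trees, then to the codes of~\cite{MQYY1}, then to a grammar, and finally invokes the Chen-Fu formula. Our proof stays with the words and consists of one recurrence.

The ingredients of that recurrence are known. Cutting at the smallest letter underlies Gessel's correspondence with ternary trees, see Janson-Kuba-Panholzer~\cite{JKP}. The local types that we use are those of Kuba-Varvak~\cite{KV}. The recurrence has the form studied by Bergeron-Flajolet-Salvy~\cite{BFS} for increasing trees with degree weights, and elementary symmetric functions occur as such weights in P\'etr\'eolle-Sokal~\cite{PS}. What we add is the observation that this recurrence, applied directly to words, already gives the whole seventeen-variable theorem.

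Section~\ref{sec2} contains the proof of Theorem~\ref{thmA} and of the equidistribution theorem of~\cite{MQYY2}. Section~\ref{sec3} treats the seventeen-variable and eight-variable polynomials. The three proofs are independent, and none of them relies on a result from the papers cited above. We do not discuss the zeros studied in~\cite[Section~2.2]{MQYY2}.

\section{Signed permutations and restricted Stirling permutations}\label{sec2}

\subsection{Proof of Theorem~\ref{thmA}}

Fix $u\in\msn$ and put $u(n+1)=n+1$. For $i\in[n]$, let $d_i=1$ if $u(i)>u(i+1)$ and $d_i=0$ otherwise, so that $d_n=0$. Let $\pi(i)=\varepsilon_iu(i)$ with $\varepsilon_i=\pm1$. The order of two signed letters is decided by the sign of the one with larger absolute value. Hence
$$\st{sgn}\bigl(\pi(i)-\pi(i+1)\bigr)=d_i\varepsilon_i+(d_i-1)\varepsilon_{i+1}\qquad(1\leqslant i<n).$$
Position $i$ contributes $1$ plus this quantity to $\st{fdes}(\pi)$, and position $0$ contributes $(1-\varepsilon_1)/2$. Adding, we get
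\begin{equation}\label{affine}
\st{fdes}(\pi)=n-\tfrac12+\bigl(d_1-\tfrac12\bigr)\varepsilon_1+\sum_{i=2}^n(d_{i-1}+d_i-1)\varepsilon_i.
\end{equation}
The coefficient of $\varepsilon_1$ is $\pm\frac12$. For $i\geqslant2$, the coefficient of $\varepsilon_i$ is $0$ if $d_{i-1}\neq d_i$, and $\pm1$ otherwise. So if $u(1)\cdots u(n+1)$ has $m$ runs, then summing over each sign separately gives
$$\sum_{\varepsilon}t^{\st{fdes}(\pi)}=t^{n-1/2}\bigl(t^{1/2}+t^{-1/2}\bigr)2^{m-1}\bigl(t+t^{-1}\bigr)^{n-m}=(1+t)(2t)^{m-1}(1+t^2)^{n-m}.$$
Reverse the word $u(1)\cdots u(n+1)$ and replace each letter $a$ by $n+1-a$. This preserves the number of runs and is a bijection onto the words $0\,u'(1)\cdots u'(n)$ with $u'\in\msn$. Thus exactly $T(n,m)$ choices of $u$ have $m$ runs, and
\begin{equation}\label{flag}
b_n(t,t)=(1+t)\sum_{m=1}^nT(n,m)(2t)^{m-1}(1+t^2)^{n-m}.
\end{equation}
Since $\st{des}_B-\st{des}_A\in\{0,1\}$, the linear map $f(t^2)+tg(t^2)\mapsto f(xy)+yg(xy)$ sends $b_n(t,t)$ to $b_n(x,y)$. It sends the terms $m=2k+1$ of~\eqref{flag} to the first sum in the theorem, and the terms $m=2k+2$ to the second. \qed

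\medskip
Identity~\eqref{flag} is a form of Zhuang's relation between flag descents and up-down runs. The last step shows that Theorem~\ref{thmA} is equivalent to it.

\subsection{An equidistribution theorem}

Let $\mq^{(0)}_{n+1}$ be the set of Stirling permutations $\sigma_1\cdots\sigma_{2n+1}$ of $\{1,2,2,\ldots,n+1,n+1\}$, with $\sigma_0=0$. Let $\st{lap}(\sigma)$ count the positions $i\geqslant1$ with $\sigma_{i-1}<\sigma_i=\sigma_{i+1}$. Those with $i\geqslant2$ are the {\it ascent-plateaux}, and $\st{ap}(\sigma)$ is their number. Let $\st{even}(\sigma)$ count the letters other than $1$ whose first copy is in an even position.

\begin{theorem}[{\cite[Theorem~7]{MQYY2}}]\label{thmB}
For $n\geqslant1$,
$$\sum_{\pi\in\msn^B}x^{\st{des}_A(\pi)+1}y^{\st{des}_B(\pi)}q^{\st{neg}(\pi)}=\sum_{\sigma\in\mq^{(0)}_{n+1}}x^{\st{lap}(\sigma)}y^{\st{ap}(\sigma)}q^{\st{even}(\sigma)}.$$
\end{theorem}

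The proof in~\cite{MQYY2} encodes insertions by two different grammars and then compares their iterates. We compare the insertions themselves, in the spirit of the bijection of Duh-Lin-Ma-Yeh~\cite{DLMY} for marked permutations.

\begin{proof}
For $\pi$, let $d=\st{des}_B(\pi)$, and let $e=0$ if $\pi(1)>0$ and $e=1$ otherwise. For $\sigma$, let $d=\st{ap}(\sigma)$, and let $e=0$ if $\sigma_1=\sigma_2$ and $e=1$ otherwise. In both sums the exponent of $x$ is $d+1-e$. It therefore suffices to show that $(d,e,\st{neg})$ and $(d,e,\st{even})$ are equidistributed. For $n=1$, match $1$ with $221$ and $-1$ with $122$.

Each object of the next size arises exactly once by inserting $\pm(n+1)$ into some $\pi$, or two adjacent copies of $n+2$ into some $\sigma$. Gap $g$ of $\sigma$ is the place just after $\sigma_g$, where $0\leqslant g\leqslant 2n+1$. Call an insertion into $\sigma$ positive if $g$ is even, and negative if $g$ is odd. In both families a positive insertion preserves the third statistic, and a negative one raises it by $1$. The theorem now follows by induction from this common rule:
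\begin{quote}
Of the $n+1$ insertions of a given sign, $d$ produce the pair $(d,e)$, and $n-d$ produce $(d+1,e)$. The remaining one produces $(d,0)$ if the sign is positive, and $(d+1,1)$ if it is negative.
\end{quote}

Consider $\pi$. Inserting between $\pi(i)$ and $\pi(i+1)$, where $0\leqslant i<n$, keeps $d$ at the $d$ descents and raises it by $1$ at the other $n-d$ places. Inserting at the end gives $d$ for the positive sign and $d+1$ for the negative sign. Only the insertion at the front can change $e$, and it does so when its sign differs from that of $\pi(1)$. In that case the front and the end give the same new value of $d$, and the front is the remaining insertion of the rule. Otherwise the end is.

Consider $\sigma$. An ascent-plateau at $i$ occupies gaps $i-1$ and $i$. These pairs of gaps are disjoint and avoid gap $0$, so $d$ gaps of each parity are occupied. Inserting in a gap $g\geqslant1$ creates one ascent-plateau, and destroys one exactly when $g$ is occupied. Gaps $g\geqslant2$ preserve $e$. Gap $0$ produces $(d,0)$, which proves the rule for the positive sign. If $e=1$, then gap $1$ also preserves $e$, and the rule for the negative sign follows. If $e=0$, then gap $1$ is unoccupied and produces $(d+1,1)$, so the rule holds again.
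\end{proof}

\section{Expansions in seventeen and eight variables}\label{sec3}

\subsection{Definitions and notation}

Let $\sigma\in\mq_n$, and let the letter $v$ occupy positions $a<b$. The {\it type} of $v$, as in~\cite{KV}, is the binary word $c_1c_2c_3$ given by
$$c_1=1\iff\sigma_{a-1}>v,\qquad c_2=1\iff\sigma_{a+1}>v,\qquad c_3=1\iff\sigma_{b+1}>v.$$
Thus $c_1=0$ means $\sigma_{a-1}<v$, and $c_3=0$ means $\sigma_{b+1}<v$. Also $c_2=0$ means $b=a+1$, while $c_2=1$ means that $\sigma_{a+1}$ and $\sigma_{b-1}$ both exceed $v$.

Each of the seventeen statistics counts the letters $v$ that satisfy a condition in Table~\ref{tab}. The last column restates the condition in terms of the type, with $*$ standing for either digit. The first copy of $v$ is never followed by a smaller letter, and the second is never preceded by one. So a pattern such as a double ascent can occur only at the copy shown.

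\begin{table}[ht]
\centering
\begin{tabular}{l|c|l|c}
Statistic & Variable & Condition on $v=\sigma_a=\sigma_b$ & Type\\ \hline
asc & $x$ & $\sigma_{a-1}<\sigma_a$ & $0{*}{*}$\\
plat & $y$ & $\sigma_a=\sigma_{a+1}$ & ${*}0{*}$\\
des & $z$ & $\sigma_b>\sigma_{b+1}$ & ${*}{*}0$\\
lap & $p$ & $\sigma_{a-1}<\sigma_a=\sigma_{a+1}$ & $00{*}$\\
eud & $q$ & $\sigma_{a-1}<\sigma_a$ and $\sigma_b>\sigma_{b+1}$ & $0{*}0$\\
rpd & $r$ & $\sigma_{b-1}=\sigma_b>\sigma_{b+1}$ & ${*}00$\\
apd & $s$ & $\sigma_{a-1}<\sigma_a=\sigma_{a+1}>\sigma_{a+2}$ & $000$\\
vv & $t$ & $\sigma_{a-1}>\sigma_a<\sigma_{a+1}$ and $\sigma_{b-1}>\sigma_b<\sigma_{b+1}$ & $111$\\
dplat & $\beta_1$ & $\sigma_{a-1}>\sigma_a=\sigma_{a+1}$ & $10{*}$\\
dasc & $\beta_2$ & $\sigma_{a-1}<\sigma_a<\sigma_{a+1}$ & $01{*}$\\
dd & $\beta_3$ & $\sigma_{a-1}>\sigma_a$ and $\sigma_b>\sigma_{b+1}$ & $1{*}0$\\
uu & $\beta_4$ & $\sigma_{a-1}<\sigma_a$ and $\sigma_b<\sigma_{b+1}$ & $0{*}1$\\
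ddes & $\beta_5$ & $\sigma_{b-1}>\sigma_b>\sigma_{b+1}$ & ${*}10$\\
pasc & $\beta_6$ & $\sigma_{b-1}=\sigma_b<\sigma_{b+1}$ & ${*}01$\\
apap & $\alpha_1$ & $\sigma_{a-1}<\sigma_a<\sigma_{a+1}$ and $\sigma_b<\sigma_{b+1}$ & $011$\\
dpa & $\alpha_2$ & $\sigma_{a-1}>\sigma_a=\sigma_{a+1}<\sigma_{a+2}$ & $101$\\
pdpd & $\alpha_3$ & $\sigma_{a-1}>\sigma_a$ and $\sigma_{b-1}>\sigma_b>\sigma_{b+1}$ & $110$
\end{tabular}
\medskip
\caption{The seventeen statistics.}\label{tab}
\end{table}

The {\it weight} of $\sigma$ is the product of the seventeen variables, each raised to the value of its statistic. Let $F_n$ be the total weight of $\mq_n$.

The statistics are those of~\cite[Table~1]{MQYY2}, on which the proof in that paper is based. For apap and pdpd, the text of~\cite{MQYY2} also displays conditions that disagree with its table. Remark~\ref{rem} shows that the theorem requires the version in the table.

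\subsection{Main results}

Put
\begin{align*}
\delta&=xyzpqrs,\\
\delta_1&=\beta_1\beta_3\,yzr+\beta_2\beta_5\,xzq+\beta_4\beta_6\,xyp,\\
\delta_2&=\alpha_1\beta_2\beta_4\,x+\alpha_2\beta_1\beta_6\,y+\alpha_3\beta_3\beta_5\,z.
\end{align*}

\begin{theorem}[{\cite[Theorem~15]{MQYY2}}]\label{thmC}
For $n\geqslant1$,
$$F_n=\sum_{i+2j+3k=2n+1}\gamma_{n,i,j,k}\,\delta_2^{\,i}\,\delta_1^{\,j}\,\delta^{k}\,t^{n-i-j-k}.$$
\end{theorem}

Let $Q_n(x,y,z,p,q,r,s,t)$ be the result of setting every $\alpha_i$ and $\beta_i$ equal to $1$ in $F_n$.

\begin{corollary}[{\cite[Theorems~13 and~14]{MQYY2}}]\label{cor}
For $n\geqslant1$,
$$Q_n=\sum_{i+2j+3k=2n+1}\gamma_{n,i,j,k}(x+y+z)^i(xyp+xzq+yzr)^j(xyzpqrs)^kt^{n-i-j-k}.$$
Moreover, with $\lambda=3/(x+y+z)$,
$$Q_n(x,y,z,p,q,r,s,t)=\lambda^{-n}Q_n\Bigl(1,1,1,\lambda xyp,\lambda xzq,\lambda yzr,\frac{s}{\lambda^2xyz},\lambda t\Bigr).$$
\end{corollary}

\subsection{Proof of Theorem~\ref{thmC}}

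By Table~\ref{tab}, the weight of $\sigma$ is a product over its $n$ letters, in which a letter of type $c$ contributes the following monomial $w_c$:
$$\begin{array}{lll}
w_{000}=xyzpqrs,&&\\
w_{100}=\beta_1\beta_3\,yzr,& w_{010}=\beta_2\beta_5\,xzq,& w_{001}=\beta_4\beta_6\,xyp,\\
w_{011}=\alpha_1\beta_2\beta_4\,x,& w_{101}=\alpha_2\beta_1\beta_6\,y,& w_{110}=\alpha_3\beta_3\beta_5\,z,\\
w_{111}=t.&&
\end{array}$$
Let $h_d$ be the sum of the $w_c$ over the types with $d$ ones. Then $(h_0,h_1,h_2,h_3)=(\delta,\delta_1,\delta_2,t)$.

For $n\geqslant0$, write $\sigma\in\mq_{n+1}$ as $u_1\,1\,u_2\,1\,u_3$. No two equal letters enclose a $1$. Hence $u_1,u_2,u_3$ are Stirling permutations, possibly empty, on disjoint sets with union $\{2,\ldots,n+1\}$. Conversely, every such triple gives an element of $\mq_{n+1}$.

The type of the letter $1$ records which of the three factors are nonempty. Each factor is bordered by entries $0$ or $1$, which are smaller than all its letters. So every other letter has the same type in $\sigma$ as in its own factor, and this type depends only on the relative order of the letters. Summing over the type of $1$, the letter sets of the nonempty factors, and the factors themselves, we obtain
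\begin{equation}\label{rec}
F_{n+1}=\sum_{d=0}^3h_d\sum_{\substack{n_1+\cdots+n_d=n\\ n_1,\ldots,n_d\geqslant1}}\binom{n}{n_1,\ldots,n_d}F_{n_1}\cdots F_{n_d}.
\end{equation}
For $d=0$, the inner sum is $1$ if $n=0$ and is $0$ otherwise.

By induction, \eqref{rec} gives
$$F_n=\Gamma_n(\delta,\delta_1,\delta_2,t),$$
where $\Gamma_n$ is a homogeneous polynomial of degree $n$ in four variables with nonnegative integer coefficients. To identify them, set all the seventeen variables except $x,y,z$ equal to $1$:
$$C_n(x,y,z)=\Gamma_n(xyz,\ xy+yz+zx,\ x+y+z,\ 1).$$
Since $C_n$ is homogeneous of degree $2n+1$, this is the unique expansion~\eqref{gamma}. Thus $\Gamma_n(h_0,h_1,h_2,1)=\sum\gamma_{n,i,j,k}h_2^ih_1^jh_0^k$ as polynomials. The homogeneity of $\Gamma_n$ supplies the factor $t^{n-i-j-k}$. \qed

\medskip
For example, \eqref{rec} yields $F_1=\delta$, $F_2=\delta_1\delta$, $F_3=\delta_1^2\delta+2\delta_2\delta^2$ and
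\begin{equation}\label{F4}
F_4=\delta_1^3\delta+8\delta_2\delta_1\delta^2+6t\delta^3.
\end{equation}
The proof establishes the existence of~\eqref{gamma} and the nonnegativity of its coefficients along the way. It also recovers their interpretation by Chen-Fu. Indeed, deleting the root of an increasing plane tree gives the same recurrence~\eqref{rec} when $h_d$ marks the vertices with $d$ children.

\subsection{Proof of Corollary~\ref{cor}}

The first formula is a specialization of Theorem~\ref{thmC}. The substitution in the second multiplies each of
$$xyzpqrs,\qquad xyp+xzq+yzr,\qquad x+y+z,\qquad t$$
by $\lambda$. It therefore multiplies $Q_n$ by $\lambda^n$, as $\Gamma_n$ is homogeneous of degree $n$. \qed

\begin{remark}\label{rem}
The displayed definition of Apap in~\cite[Section~3.1]{MQYY2} asks that each copy of $v$ be followed by a plateau of a larger letter. That of Pdpd asks that each copy be preceded by such a plateau. With either of these definitions, Theorem~\ref{thmC} would fail for $n=4$. The weight of $44122133$ would be divisible by $\alpha_1t$, and that of $33122144$ by $\alpha_3t$, whereas the only term of~\eqref{F4} containing $t$ is $6t\delta^3$. Corollary~\ref{cor} does not involve these two statistics. We have also corrected an evident misprint in the last index of the displayed definition of Apd.
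\end{remark}

\end{document}
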